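\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{keydef}{Key Definition}
\newtheorem{question}{Question}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\chiD}{\chi_D}
\newcommand{\vph}{\varphi}
\newcommand{\PP}{\mathcal{P}}

\title{Proper Distinguishing Colorings with Few Colors\\ for All Twin-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The distinguishing chromatic number $\chiD(G)$ is the least number of colors in
a proper coloring of $G$ that no nontrivial automorphism preserves.  We prove
that if $G$ is connected and no two vertices have the same neighborhood, then
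$\chiD(G)\le 20\sqrt{\chi(G)\Delta}$.  This is best possible, up to the
constant, for the whole range of $\chi$ and $\Delta$.  For the same graphs we
show that $\chiD(G)\le\Delta+O(\sqrt\Delta)$, and that
$\chiD(G)\le(1+o(1))\Delta/\ln\Delta$ if $G$ is triangle-free.  We also
determine $\chiD(G)$, up to an additive $O(\sqrt\Delta)$, for every connected
graph of girth at least 5.
\end{abstract}
\bigskip

\section{Introduction}
All graphs are finite and simple.  A coloring $\vph$ of the vertices of $G$ is
\emph{proper} if adjacent vertices get distinct colors.  It is
\emph{distinguishing} if each automorphism $f$ with $\vph\circ f=\vph$ is the
identity.  The \emph{distinguishing chromatic number} $\chiD(G)$ is the least
number of colors in a coloring with both properties.  We denote the maximum
degree of $G$ by $\Delta$, and we always assume that $\Delta\ge2$.  Constants
implied by $O(\cdot)$ are absolute.

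Two vertices are \emph{twins} if they have the same open neighborhood; in
particular, twins are nonadjacent.  This relation partitions $V(G)$ into
\emph{twin classes}, and $G$ is \emph{twin-free} if each class is a single
vertex.  We form $G^*$ from $G$ by making each twin class a clique.  Swapping two
twins is an automorphism, so every proper distinguishing coloring of $G$ is a
proper coloring of $G^*$.

Collins and Trenk~\cite{CT} defined $\chiD$ and proved that connected graphs
satisfy $\chiD(G)\le2\Delta$.  Much of the later work asks when this can be
improved.  Laflamme and Seyffarth~\cite{LS} obtained $2\Delta-2$ for bipartite
graphs with $\Delta\ge3$, other than $K_{\Delta,\Delta}$ and
$K_{\Delta-1,\Delta}$.  Cranston~\cite{Cranston} obtained $\Delta+1$ for graphs
of girth at least 5, other than $C_6$.  Brause, Kalinowski, Pil\'sniak, and
Schiermeyer~\cite{BKPS} extended his bound to graphs with no induced 4-cycle, and
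studied several other hereditary classes.  Banerjee~\cite{Banerjee} improved
$2\Delta$ for certain highly connected graphs with no induced $K_{r,r+1}$.
Collins, Hovey, and Trenk~\cite{CHT} bounded $\chiD(G)-\chi(G)$ in terms of the
automorphism group.

The degree bounds above are all linear in $\Delta$, while $\chi$ is often much
smaller.  For example, Kim~\cite{Kim} showed that
$\chi\le(1+o(1))\Delta/\ln\Delta$ for graphs of girth at least 5.  For
triangle-free graphs, Johansson~\cite{Johansson} proved this up to a constant
factor, and Molloy~\cite{Molloy} removed the factor.  Twins rule out any such
bound on $\chiD$, since $\chiD(K_{\Delta,\Delta})=2\Delta$.  Our main result
shows that they are the only obstacle to a sublinear bound when $\chi=o(\Delta)$,
and it gives the exact order of the worst case without them.

\begin{thm}
\label{mainthm}
If $G$ is connected and twin-free, then
\[\chiD(G)\le20\sqrt{\chi(G)\,\Delta}.\]
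Consequently, every connected graph $G$ satisfies
$\chi(G^*)\le\chiD(G)\le29\sqrt{\chi(G^*)\,\Delta}$.
\end{thm}

Thus twin-free bipartite graphs have $\chiD=O(\sqrt\Delta)$; even for these we
know of no earlier bound that is $o(\Delta)$.  Our method also gives bounds with
sharper leading terms.  Let $t$ be the largest size of a twin class of $G$.  Let
$\mu$ be the largest number of common neighbors of two nonadjacent vertices, with
$\mu=0$ if $G$ is complete.

\begin{thm}
\label{thm2}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] $\chiD(G)\le\Delta+t+O(\sqrt\Delta)$.
\item[(b)] If $G$ is triangle-free, then $\chiD(G)\le(1+o(1))\Delta/\ln(\Delta/t)$
as $\Delta/t\to\infty$.
\item[(c)] $\chiD(G)\le\chi(G^*)+\mu+O(\sqrt\Delta)$.
\end{enumerate}
\end{thm}

With $t=1$, part (b) is Molloy's bound, now for distinguishing colorings.  Part
(c) nearly determines $\chiD$ for each graph in the class studied by Cranston.

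\begin{cor}
\label{cor}
Let $G$ be connected with girth at least 5, and let $\ell$ be the largest number
of leaves adjacent to one vertex.  If $k=\max\{\chi(G),\ell+1\}$, then
$k\le\chiD(G)\le k+O(\sqrt\Delta)$.
\end{cor}

Theorem~\ref{mainthm} is sharp in the following sense.  Whenever
$2\le k\le\Delta$, some connected twin-free graph with chromatic number at most
$k$ and maximum degree at most $\Delta$ has $\chiD\ge\sqrt{k\Delta/5}$.  For
$k\le3$, subdivide each edge of $K_{1,\Delta}$ once.  The $\Delta$ legs need
distinct ordered pairs of colors, so $\chiD\ge\sqrt\Delta$.  For $k\ge4$, let
$r=\lfloor k/2\rfloor$ and $m=\lfloor\Delta/(2r)\rfloor$, and take the join of $r$
copies of a matching with $m$ edges.  The edges of one copy need distinct
unordered pairs of colors, and no color appears in two copies.  So
$\chiD\ge r\sqrt{2m}=\sqrt{r\cdot2rm}\ge\sqrt{(2k/5)(\Delta/2)}$.

Theorem~\ref{thm2} is also close to sharp.  A complete multipartite graph with
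all parts of size $t$ has $\chiD=\Delta+t$.  The subdivided star shows that the
error term in (c), and in Corollary~\ref{cor}, has the right order.  Finally,
Bollob\'as~\cite{Bollobas} showed that there are connected $d$-regular graphs of
girth at least 5 with independence ratio at most $(2+o(1))(\ln d)/d$.  Replacing
each vertex by $t$ twins gives a triangle-free graph with $\Delta=dt$ and
$\chiD\ge(\frac12-o(1))\Delta/\ln(\Delta/t)$.  So (b) is within a factor $2+o(1)$
of optimal for every $t$.

\begin{keydef}
A \emph{scheme} for $G$ consists of a set $B\subseteq V(G)$, a proper coloring
$\beta$ of $G[B]$, and an auxiliary graph $A$ with vertex set
$U=V(G)\setminus B$.  A coloring of $G$ \emph{follows} the scheme if it agrees
with $\beta$ on $B$, uses no color of $\beta$ on $U$, and is proper on both $G[U]$
and $A$.  Such a coloring is a proper coloring of $G$.  The scheme is
\emph{valid} if every coloring that follows it is distinguishing.
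\end{keydef}

A valid scheme turns the breaking of symmetry into an ordinary coloring problem.
All of our results come from the next lemma, which trades the number of colors
spent on $B$ against the density of $A$.

\begin{lem}
\label{mainlem}
Let $G$ be connected and twin-free, and let $q$ be a positive integer.  Then $G$
has a valid scheme with the following properties.
\begin{enumerate}
\item[(i)] The coloring $\beta$ uses at most $20\Delta/q+q+4$ colors.
\item[(ii)] The graph $A$ has maximum degree at most $q^2$, and $U$ has an order
in which each vertex has fewer than $2q$ earlier neighbors in $A$.
\item[(iii)] Some set $C\subseteq U$ meets every edge of $A$, and the graph
$G[C]\cup A[C]$ is $(\mu+3q)$-colorable.
\end{enumerate}
\end{lem}

We prove the lemma in Section~\ref{sec:main}, using several earlier ideas.  As
in~\cite{CT} and~\cite{Cranston}, we give a root its own color and work outward
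from it.  Lehner, Pil\'sniak, and Stawiski~\cite{LPS} split classes into about
$\sqrt\Delta$ groups and let neighbors finish the work.  With a halving argument,
this gave them distinguishing colorings, not necessarily proper, with
$O(\sqrt\Delta\log\Delta)$ colors for infinite graphs in which each nontrivial
automorphism moves infinitely many vertices.  (Babai~\cite{Babai22} later showed
that two colors suffice there.)  Our graph $H$ and our Rule~2 are a local version
of Zemlyachenko's valence reduction from graph isomorphism testing;
see~\cite{Babai81,ZKT}.  The main new point is that the vertices needing special
colors can be grouped into batches and colored properly, in reverse order, with
only $O(\Delta/q)$ colors.

The twin-free case of Theorem~\ref{thm2}(a) shows how the lemma is applied.

\begin{prop}
\label{prop}
If $G$ is connected and twin-free, then $\chiD(G)\le\Delta+16\sqrt\Delta+7$.
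\end{prop}

\begin{proof}
Take the scheme from Lemma~\ref{mainlem}, with $q=\lceil\sqrt{20\Delta/3}\rceil$.
In the order from (ii), each vertex has fewer than $\Delta+2q$ earlier neighbors
in $G[U]\cup A$.  So we can color this graph greedily with $\Delta+2q$ new colors.
The resulting coloring follows the scheme, and it uses at most
$\Delta+3q+20\Delta/q+4\le\Delta+2\sqrt{60\Delta}+7$ colors.
\end{proof}

\section{Main Result}
\label{sec:main}
We start with some standard facts about partitions.  Fix a connected graph $G$
and a root $w$.  The \emph{level} of a vertex is its distance from $w$.  A
partition of $V(G)$ into \emph{cells} is \emph{equitable} if, for all cells $X$
and $Z$ (possibly equal), all vertices of $X$ have the same number of neighbors in
$Z$.  For a set $F$ containing $w$, let $\PP(F)$ be the coarsest equitable
partition in which each vertex of $F$ is a cell by itself.  It is found by
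\emph{color refinement}: begin with the singletons of $F$ and the set
$V(G)\setminus F$, and repeatedly split cells according to the numbers of
neighbors that their vertices have in the current cells.

A vertex is \emph{pinned} if it is a cell by itself.  A cell is \emph{narrow} if
it has at most $\Delta$ vertices, and \emph{wide} otherwise.  A pair of cells
$X,Z$ (possibly equal) is \emph{dense} if more than half of the pairs $xz$, with
$x\in X$, $z\in Z$, and $x\ne z$, are edges.  Form a graph $H$ from $G$ by
exchanging edges and non-edges between $X$ and $Z$, for each dense pair $X,Z$.
Let $H(x,Z)$ be the set of neighbors of $x$ in $H$ that lie in $Z$.  Unless we
mention $H$ or $A$, adjacency always refers to $G$.

\begin{obs}
\label{obs1}
The partition $\PP(F)$ has the following properties.
\begin{enumerate}
\item[(a)] An automorphism of $G$ that fixes $F$ pointwise maps each cell to
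itself, and hence preserves $H$.  If $F\subseteq F'$, then $\PP(F')$ refines
$\PP(F)$.
\item[(b)] A pinned vertex is adjacent to all or none of each other cell.  So it
is isolated in $H$, and its neighbors lie in narrow cells.  Each cell lies within
one level.
\item[(c)] The size of $H(x,Z)$ depends only on $Z$ and the cell of $x$, and it is
at most $\card Z/2$.
\item[(d)] If $F\subseteq F'$ and $x$ is pinned in $\PP(F')$, then the set
$H(x,Z)$, defined from $\PP(F)$, is a union of cells of $\PP(F')$.
\end{enumerate}
\end{obs}

\begin{proof}
An automorphism as in (a) preserves every cell in every round of refinement.  The
rest of (a) holds because $\PP(F)$ is coarsest.  Part (c) and the statements about
pinned vertices are immediate from equitability.  Also, the neighbors of a union
of cells form a union of cells.  So each ball around $w$ is a union of cells,
which finishes (b).  For (d), note that $H(x,Z)$ is either $Z\cap N(x)$ or
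$Z\setminus(N(x)\cup\{x\})$, and that $Z$, $N(x)$, and $\{x\}$ are unions of cells
of $\PP(F')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
Choose any root $w$.  Start with $F=\{w\}$ and with no edges in $A$.  While some
vertex is unpinned, we perform a \emph{step}: we apply the first of the three
rules below that is applicable, and then recompute $\PP(F)$ and $H$.  A step that
uses Rule~2 or Rule~3 is \emph{major}.  Major steps create \emph{batches}, which
are independent sets that will each get a single color.  Every batch lies in a
cell, called its \emph{home}.  It also has a \emph{sponsor set}, a subset of its
home that we use only for counting.

\medskip\noindent\textbf{Rule 1.}
Suppose that there is a cell $X$ with $\card X\ge2$ in which each vertex is
nonadjacent to at most $q$ other vertices of $X$.  Join in $A$ every two
nonadjacent vertices of $X$.  Add $X$ to $F$.

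\medskip\noindent\textbf{Rule 2.}
Suppose that there are narrow cells $X$ and $Z$ (possibly equal) and a vertex
$x\in X$ with $\card{H(x,Z)}>q$.  Choose $z\in H(x,Z)$.  Create the batch $\{z\}$,
with home $Z$ and sponsor set $H(x,Z)$.  If $\card{H(z,X)}>q$, then also create
the batch $\{x\}$, with home $X$ and sponsor set $H(z,X)$.  Add the vertices of
the new batches to $F$.

\medskip\noindent\textbf{Rule 3.}
Choose a cell $X$ with $\card X\ge2$ whose level is as small as possible.
Greedily build an independent set $S\subseteq X$, stopping when $\card S=q$ or
when $S$ is a maximal independent subset of $X$.  Create the batch $S$, with home
$X$.  Its sponsor set is $S$ if $\card S=q$, and is $X$ otherwise.

Next choose a set $M$ of at most $q-1$ \emph{markers}, each adjacent to some but
not all vertices of $S$, so that the sets $N(x)\cap M$ with $x\in S$ are distinct.
To do this, start with $M=\emptyset$.  While two vertices of $S$ have the same
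neighbors in $M$, add a vertex adjacent to exactly one of them; it exists because
$G$ is twin-free.  Each addition increases the number of distinct sets
$N(x)\cap M$, so we stop after at most $\card S-1$ additions.  (This is the
argument behind Bondy's theorem~\cite{Bondy}.)

A marker is \emph{near} if its cell is narrow, and \emph{far} otherwise.  For each
near marker $z$, with cell $Z$, let $W_z=\bigcup_{x\in S}H(x,Z)$, and join $z$ in
$A$ to every other vertex of $W_z$.  Add $S\cup M$ to $F$.

\medskip
By Observation~\ref{obs1}(b), each vertex added to $F$ is unpinned at the start of
the step that adds it.  So the process ends, and at the end every vertex is
pinned.  Let $B$ consist of $w$, the vertices of all batches, and all far markers.
Let $U=V(G)\setminus B$.

Rule~1 applies to every cell $X$ with $2\le\card X\le q+1$.  We therefore have the
following fact, which we use repeatedly.
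\begin{quote}
$(*)$ Once a set of at most $q$ vertices is a union of cells, all of its vertices
become pinned before any further major step.
\end{quote}

\begin{claim}
\label{clm1}
Consider a step that uses Rule~3, and let $W$ be the union of the sets $H(x,Z)$
over all $x\in S$ and all narrow cells $Z$.
\begin{enumerate}
\item[(a)] Every cell in the level of $X$ is narrow.  Also, $H[X]=G[X]$, and
$\card{H(x,Z)}\le q$ for each $x\in X$ and each narrow cell $Z$.
\item[(b)] The sets $M$ and $W$ are disjoint from $S$, and each near marker $z$
lies in $W_z$.
\item[(c)] The sponsor set of $S$ has at least $q$ vertices.  Each vertex of this
set, and each vertex of $W$, is unpinned at the start of the step and becomes
pinned before any further major step.
\end{enumerate}
\end{claim}
The level just before that of $X$ is entirely pinned, so
Observation~\ref{obs1}(b) gives the first statement of (a).  The bound on
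$\card{H(x,Z)}$ holds because Rule~2 does not apply.  If the pair $X,X$ were
dense, then this bound would make Rule~1 apply to $X$.  So $H[X]=G[X]$.

Thus $S$ is independent in both $G$ and $H$, so it is disjoint from $M$ and $W$.
A near marker $z$, with cell $Z$, is adjacent to some $x\in S$ and nonadjacent to
some $x'\in S$.  Now $z\in H(x',Z)$ if the pair $X,Z$ is dense, and $z\in H(x,Z)$
otherwise.  This proves (b).

Vertices of $W$ are not isolated in $H$, so they are unpinned; so are the vertices
of $X$.  After the step, $S\subseteq F$.  Hence each set $H(x,Z)$ in the
definition of $W$ is then a union of cells, by Observation~\ref{obs1}(d), and
$(*)$ applies to it.  If $\card S=q$, this finishes (c).  Otherwise the sponsor
set is $X$, and $\card X>q$ because Rule~1 does not apply.  In this case $S$ is a
maximal independent set in $G[X]=H[X]$, so $X\subseteq S\cup W$, and again (c)
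holds.

\begin{claim}
\label{clm2}
Each edge of $A$ has both ends in $U$, and property (ii) holds.
\end{claim}
A cell treated by Rule~1 enters $F$ in a step that adds nothing to $B$, so it lies
in $U$.  An edge created by Rule~3 has both ends in the set $W$ of that step.  A
vertex of $W$ is unpinned, so it was not put in $B$ earlier.  It is not in $S$,
and it is not a far marker, since its cell is narrow.  By Claim~\ref{clm1}(c), it
is not put in $B$ later.  So $W\subseteq U$.

Each vertex $v$ gets at most $q$ edges from Rule~1, since it enters $F$ at most
once.  By Claim~\ref{clm1}(c), all edges at $v$ from Rule~3 are created in a single
step.  If $v$ is a near marker, then it gets no edges from Rule~1, and all of its
neighbors in $A$ lie in $W_v$; here we use that markers in the same cell have the
same set $W_z$.  So its degree is less than $\card{W_v}\le q^2$.  Any other vertex
has degree at most $q+(q-1)\le q^2$.

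Order $U$ by the time of entry into $F$, breaking ties arbitrarily and putting
last the vertices that never enter $F$.  The earlier end of an edge created by
Rule~3 is always a marker of that step.  So each vertex has at most $q+(q-1)$
earlier neighbors in $A$.

\begin{claim}
\label{clm3}
For each set $Y\subseteq V(G)$, at most $5\card Y/q$ batches have their sponsor
sets contained in $Y$.
\end{claim}
Let each batch charge $1/\card R$ to each vertex of its sponsor set $R$.  It
suffices to show that every vertex $v$ is charged at most $5/q$ in total.  By
Claim~\ref{clm1}(c), Rule~3 charges $v$ at most once, and by at most $1/q$.

Consider a step that uses Rule~2.  The vertex $z$ enters $F$.  Either $x$ also
enters $F$, or $x$ lies in the set $H(z,X)$ of size at most $q$, which is now a
union of cells.  So, by $(*)$, both $x$ and $z$ are pinned before any further major
step.  From then on, each sponsor set of this step is a union of cells, by
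Observation~\ref{obs1}(d).  Hence, if this step charges $1/d$ to $v$, then at all
later major steps the cell of $v$ has at most $d$ vertices.  By
Observation~\ref{obs1}(c), any later sponsor set from Rule~2 that contains $v$ has
size at most $d/2$.

One step charges $v$ twice only if $X=Z$, and then the two charges are equal.
Every sponsor set from Rule~2 has more than $q$ vertices.  Thus Rule~2 charges $v$
at most $\frac2q(1+\frac12+\frac14+\cdots)=\frac4q$ in total, which proves the
claim.

\medskip
Say that two distinct batches \emph{conflict} if they lie in the same level, and
either an edge of $G$ joins them or one of them meets the home of the other.

\begin{claim}
\label{clm4}
Each batch conflicts with at most $10\Delta/q$ batches created in later steps.
\end{claim}
Let $S$ be a batch with home $X$, and fix $x_0\in S$.  Let $S'$ be a batch from a
later step that conflicts with $S$, and let $X'$ be its home.  We show that
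$X'\subseteq X$ or $X'\subseteq N(x_0)$.  Since $X$ is narrow, the claim then
follows by applying Claim~\ref{clm3} to $X$ and to $N(x_0)$.

When $S'$ is created, the vertices of $S$ are pinned, so $S$ does not meet $X'$.
If $S'$ meets $X$, then $X'\subseteq X$, since later partitions refine earlier
ones.  So assume that some $v\in S'$ is adjacent to some $x\in S$.  It suffices to
show that $v$ is adjacent to $x_0$, since then $X'\subseteq N(x_0)$ by
Observation~\ref{obs1}(b).  This is trivial if $\card S=1$, so assume that $S$
comes from Rule~3.

Consider the partition, and the graph $H$, at the step that creates $S$.  The cell
$Z$ containing $v$ is in the level of $X$, so it is narrow.  Since $v$ is still
unpinned at a later major step, Claim~\ref{clm1}(c) gives $v\notin S\cup W$.  So
$v$ has no neighbor in $S$ in the graph $H$.  But $xv\in E(G)$, so the pair $X,Z$
is dense.  Since $x_0v\notin E(H)$, it follows that $x_0v\in E(G)$, as needed.

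\medskip
Now we define $\beta$, using four disjoint palettes.  The first is a single color,
for $w$.  The second has $q-1$ colors; with it we color the far markers so that
those from the same step get distinct colors.  The last two palettes each have
$\lfloor10\Delta/q\rfloor+2$ colors.  One is for batches in even levels and the
other is for batches in odd levels.  We take the batches in the reverse of the
order in which they were created.  We give all vertices of a batch one color,
which differs from the color of each conflicting batch that is already colored.
This is possible by Claim~\ref{clm4}, since a step creates at most two batches.

\begin{claim}
\label{clm5}
The coloring $\beta$ is proper, and property (i) holds.
\end{claim}
The palettes have at most $20\Delta/q+q+4$ colors in all.  Each batch is
independent.  Two batches joined by an edge either conflict, or lie in consecutive
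levels and use different palettes.  Finally, two far markers from different steps
are nonadjacent.  Indeed, the earlier one is pinned when the later one is chosen,
and a wide cell contains no neighbor of a pinned vertex.

\begin{claim}
\label{clm6}
The scheme is valid.
\end{claim}
Let $\vph$ follow the scheme, and let $f$ be an automorphism that preserves
$\vph$.  We prove, by induction on the steps, that $f$ fixes $F$ pointwise.  Since
all vertices are pinned at the end, Observation~\ref{obs1}(a) then shows that $f$
is the identity.  Initially $F=\{w\}$, and the color of $w$ is used nowhere else.
So consider a step at the start of which $f$ fixes $F$ pointwise.  Then $f$
preserves $H$ and each current cell.

If the step uses Rule~1, then $X$ is a clique in $G[U]\cup A$.  Its vertices have
distinct colors, so $f$ fixes each of them.

Suppose that the step is major, and let $S$ be a batch that it creates, with home
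$X$.  The color of $S$ appears only on batches, and every other batch that meets
$X$ conflicts with $S$.  So $S$ is exactly the set of vertices in $X$ with this
color, and $f(S)=S$.  This completes the case of Rule~2, whose batches are single
vertices.

For Rule~3, we first show that $f$ fixes each marker $z$.  If $z$ is near, then $f$
preserves $W_z$, since it preserves $S$, $H$, and the cell of $z$.  Now $z\in W_z$,
and the edges of $A$ ensure that no other vertex of $W_z$ has the color of $z$.  So
$f(z)=z$.  If $z$ is far, then $f(z)$ has the same color as $z$, so it is a far
marker from some step.  It lies in the same wide cell as $z$, so it is unpinned and
was not chosen in an earlier step.  It has a neighbor in $f(S)=S$, so in all later
steps its cell is narrow.  Thus $f(z)$ is a far marker of the current step.  These
have distinct colors, so again $f(z)=z$.

Hence each $x\in S$ has the same neighbors in $M$ as $f(x)$.  Since $f(x)\in S$,
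our choice of $M$ gives $f(x)=x$.  So $f$ fixes $S\cup M$ pointwise, which
completes the induction.

\begin{claim}
\label{clm7}
Property (iii) holds.
\end{claim}
Let $C$ consist of all near markers, together with the vertices of all cells
treated by Rule~1 that are not cliques of $G$.  Then $C$ meets every edge of $A$.
Order $C$ as in Claim~\ref{clm2}.  Fix $v\in C$, and let $Z$ be its cell at the
start of the step in which it enters $F$.  The cell $Z$ is not a clique; when $v$
is a marker, this holds because Rule~1 does not apply.  Since $G[Z]$ is regular,
$v$ is nonadjacent to some other vertex $v'\in Z$.

Each neighbor of $v$ that entered $F$ in an earlier step is pinned, so it is
adjacent to $v'$.  Among the neighbors of $v$ in $C$ that enter $F$ in the same
step as $v$, at most $q$ are nonadjacent to $v'$.  For Rule~1 this is the
hypothesis of the rule, and for Rule~3 it holds because $\card M<q$.  So $v$ has at
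most $\mu+q$ earlier neighbors in $G[C]$, and fewer than $2q$ in $A$.  A greedy
coloring of $G[C]\cup A[C]$ therefore uses at most $\mu+3q$ colors.  This proves
the claim, and with it the lemma.
\end{proof}

To handle graphs that have twins, we pass to $G^*$.

\begin{obs}
\label{obs2}
If $G$ is connected, then $\chi(G^*)\le\chiD(G)\le\chiD(G^*)$.  The graph $G^*$ is
connected and twin-free, its maximum degree is at most $\Delta+t-1<2\Delta$, and
any two of its nonadjacent vertices have at most $\mu$ common neighbors.
\end{obs}

\begin{proof}
We noted the first inequality in the introduction.  The second holds because
$E(G)\subseteq E(G^*)$ and each automorphism of $G$ is also one of $G^*$.  The
degree bound is clear, since each twin class lies in the neighborhood of a vertex.

Let $u$ and $v$ be distinct and nonadjacent in $G^*$, and let $y$ be a common
neighbor in $G^*$.  If $y$ is a twin of $u$ in $G$, then it is not a twin of $v$.
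So $yv\in E(G)$, and hence $uv\in E(G)$, a contradiction.  By symmetry, $y$ is a
twin of neither vertex, so it is a common neighbor of $u$ and $v$ in $G$.  This
gives the bound $\mu$.  It also shows that if $u$ and $v$ were twins in $G^*$, then
they would be twins in $G$, and hence adjacent in $G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $G$ be connected and twin-free, and write $\chi$ for $\chi(G)$.  Apply
Lemma~\ref{mainlem} with $q=\lceil\sqrt{8\Delta/\chi}\rceil$.  By (ii), the graph
$A$ has a proper $2q$-coloring.  Give each vertex of $U$ the pair consisting of its
color in this coloring and its color in a proper $\chi$-coloring of $G$.  Together
with $\beta$, this gives a coloring that follows the scheme.  Since $\chi\ge2$,
\[
\chiD(G)\le2q\chi+\frac{20\Delta}{q}+q+4
\le\frac52q\chi+\frac{20\Delta}{q}+4
\le10\sqrt{2\chi\Delta}+\frac52\chi+4.
\]
We have $\chi\le\Delta+1\le\frac32\Delta$ and $\chi\Delta\ge4$.  So the right side
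is at most $(10\sqrt2+\frac52\sqrt{3/2}+2)\sqrt{\chi\Delta}<20\sqrt{\chi\Delta}$.
The second statement follows from Observation~\ref{obs2}, since $20\sqrt2<29$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In each part, Observation~\ref{obs2} lets us bound $\chiD(G^*)$ instead.  Part (a)
is Proposition~\ref{prop}, applied to $G^*$.

For (c), apply Lemma~\ref{mainlem} to $G^*$ with $q=\lceil\sqrt\Delta\rceil$.  Color
$C$ as in (iii), using $\mu+3q$ new colors.  Since $A$ has no edge inside
$U\setminus C$, we can color that set with $\chi(G^*)$ further colors.  The
resulting coloring follows the scheme, and it uses $\chi(G^*)+\mu+O(\sqrt\Delta)$
colors.

For (b), we use Molloy's theorem~\cite{Molloy}: a triangle-free graph with maximum
degree at most $d$ has chromatic number at most $(1+o(1))d/\ln d$, as $d\to\infty$.
Let $x=\Delta/t$, and apply Lemma~\ref{mainlem} to $G^*$ with
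$q=\lceil(\ln x)^2\rceil$.  Since $x\le\Delta$, the number of colors used by
$\beta$ is at most $40\Delta/q+q+4=o(\Delta/\ln x)$.  Form $A'$ from $A$ by joining
every two vertices of $U$ that are twins in $G$.  Let $D=q^2t$.  The maximum degree
of $A'$ is at most $q^2+t-1\le D$.

We now adapt an argument of Lov\'asz~\cite{Lovasz}.  Among all proper colorings of
$A'$ from a set of $(q+1)D$ colors, choose one with the fewest monochromatic edges
in $G[U]$.  For each $v\in U$, at least $qD$ colors are absent from its neighbors
in $A'$.  One of these appears on at most $d$ of its neighbors in $G[U]$, where
$d=\Delta/(qD)=x/q^3$.  We could recolor $v$ with this color.  So, by minimality,
$v$ has at most $d$ neighbors in its own color class.

Thus each class induces a triangle-free subgraph of $G$ with maximum degree at most
$d$.  Note that $d\to\infty$ and $\ln d=(1-o(1))\ln x$.  Color each of these
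subgraphs by Molloy's theorem, with its own new palette.  The result is proper on
both $G^*[U]$ and $A$, and the number of colors it uses is at most
\[
(q+1)D\cdot(1+o(1))\frac{d}{\ln d}=(1+o(1))\frac{\Delta}{\ln x}.
\]
Together with $\beta$, it follows the scheme.  This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $G$ has no 4-cycle, $\mu\le1$, and any two twins are leaves with a common
neighbor.  Clearly $\chi(G^*)\ge k$.  Conversely, we can properly $k$-color the
non-leaves, and then give the leaves at each vertex $v$ distinct colors other than
that of $v$.  So $\chi(G^*)=k$.  Now apply Observation~\ref{obs2} and
Theorem~\ref{thm2}(c).
\end{proof}

Some remarks are in order.  The proof of Theorem~\ref{thm2}(b) uses the absence of
triangles only through Molloy's theorem, so other coloring bounds transfer in the
same way.  For instance, a recent preprint~\cite{OpenAI} gives
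$\chi=O_r(\Delta/\ln\Delta)$ for $K_r$-free graphs.  Substituting that bound gives
$\chiD=O_r(\Delta/\ln(\Delta/t))$ for connected $K_r$-free graphs, as
$\Delta/t\to\infty$.  Also, our construction never computes an automorphism.

\begin{obs}
Given a connected twin-free graph and a proper $k$-coloring of it, with
$k\le\Delta+1$, we can find a proper distinguishing coloring with at most
$20\sqrt{k\Delta}$ colors in polynomial time.
\end{obs}

\begin{proof}
The process in Lemma~\ref{mainlem} has fewer than $\card{V(G)}$ steps, each
consisting of color refinement and greedy choices.  The batches and the graph $A$
are colored greedily.  The proof of Theorem~\ref{mainthm} works with $k$ in place
of $\chi$.
\end{proof}

We have not been able to remove the term of order $\sqrt\Delta$ from
Proposition~\ref{prop}.

\begin{question}
Does every connected twin-free graph other than $C_6$ satisfy $\chiD\le\Delta+1$?
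\end{question}

By Theorem~\ref{mainthm}, any counterexample has $\chi>\Delta/400$.  A positive
answer would contain Cranston's theorem, since $G$ and $G^*$ have the same maximum
degree when $G$ has girth at least 5.  It would also be interesting to know whether
Theorems~\ref{mainthm} and~\ref{thm2} have analogues for list coloring.  Our proof
does not extend directly, because all vertices of a batch must receive the same
color.

\end{document}
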